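# Testing Circuits and Sparse Polynomials with Relative Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** A relative-error tester may query a function $f:\{0,1\}^n\to\{0,1\}$ and draw uniform samples from $f^{-1}(1)$, and distances are normalized by $|f^{-1}(1)|$. Chen, Pires, Pitassi and Servedio gave efficient testers for subclasses of juntas in this model. They asked about three classes that are only approximated by juntas: $s$-term DNFs, $s$-sparse polynomials over $\mathbb F_2$, and size-$s$ circuits. They later settled the case of DNFs. We settle the other two, and the answers differ.

Circuits are not efficiently testable. Testing size-$s$ circuits takes $\Omega(\min\{2^{\Omega(s)},\,sn/\log n\})$ oracle calls, already for depth three. For $C\log n\le s\le n$ this is within a factor $O(\log n)$ of the cost of testing by learning the circuit, whereas $\mathrm{poly}(s)$ queries suffice in the standard model. Sparse polynomials, on the other hand, are testable with $\mathrm{poly}(s,1/\epsilon)$ calls. The same algorithm tests CNFs, DNFs, and sums of $s$ terms modulo any integer.

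## 1 Introduction

A Boolean circuit has *size* $s$ if it consists of at most $s$ AND, OR and NOT gates of unbounded fan-in. Such a circuit may read all $n$ of its variables. Even so, Diakonikolas et al. [DLM+07] showed that $\mathrm{poly}(s,1/\epsilon)$ queries suffice to test whether a function has a size-$s$ circuit. The same holds for $s$-term DNFs and $s$-sparse polynomials, and sharper bounds appear in [CGM11, Bsh20].

The common reason is that a gate reading many variables is almost constant on a random input, so each of these functions is close to a junta. For a function with few satisfying assignments, however, that junta is just the constant $0$, and the guarantee is empty.

This paper asks which of these results survive when error is measured at the scale of the function. We show that those for the depth-two classes do, and that at depth three testing becomes essentially as hard as learning.

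### 1.1 Prior results on relative-error testing

The relative-error model of [CDH+25] uses the distance

$$\operatorname{rel-dist}(f,h)=\frac{|f^{-1}(1)\,\triangle\,h^{-1}(1)|}{|f^{-1}(1)|},$$

and gives the tester both queries to $f$ and uniform samples from $f^{-1}(1)$. We refer to either as a *call*.

Testers whose cost does not depend on $n$ are known for conjunctions and decision lists [CPPS25a], for juntas and their subclasses [CPPS25b], and for $s$-term DNFs [CPPS26]. In each case the cost is polynomially related to that in the standard model.

An exponential lower bound for a class that is easy in the standard model is known, but that class was designed for the purpose [CDH+25]. Among natural classes, the known exception is halfspaces, which need $\tilde\Omega(\log n)$ calls [CDH+26a] but only $\mathrm{poly}(1/\epsilon)$ standard queries [MORS10]. How the two models compare on natural classes is a guiding question of this line of work; see the discussion in [CDH+26b].

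### 1.2 Relative-error testing of circuits and our results

The future-work section of [CPPS25b] asks whether size-$s$ circuits, $s$-term DNFs and $s$-sparse polynomials can be tested efficiently with relative error. It also asks whether the theorem on junta subclasses extends to all classes that are approximated by juntas. Our main result gives a negative answer for circuits. It therefore rules out any such general extension with polynomial complexity.

**Theorem 1 (Lower bound for circuits).** *There are constants $c,s_0>0$ such that for all $s_0\le s\le n$ and $\epsilon\le 1/2$, relative-error $\epsilon$-testing of size-$s$ circuits requires*

$$\Omega\big(\min\{2^{cs},\ sn/\log n\}\big)$$

*calls. This holds even for algorithms that need only accept depth-three circuits of size $s$, and need only reject functions that are $1/2$-far from all circuits of size $s^2$.*

For $s=C\log n$ with $C$ a large constant, the standard model needs $\mathrm{polylog}(n)$ queries and the relative-error model needs $\Omega(n)$ calls. To our knowledge this is the first separation for a natural class in which the relative-error lower bound is polynomial in $n$ and the standard cost is polylogarithmic.

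Both regimes of Theorem 1 are tight, up to a factor of $\log n$ and the constant in the exponent.

**Theorem 2 (Upper bound for circuits).** *For $0<\epsilon\le1/2$, size-$s$ circuits can be relative-error $\epsilon$-tested with*

$$O\big(\min\{s(n+s),\ 2^{O(s)}\log(1/\epsilon)\log n\}/\epsilon\big)$$

*calls.*

The first of these two bounds is the usual one obtained by learning.

We now turn to depth two. A *term* is a conjunction of literals. For an integer $q\ge2$, let $\mathrm{SUM}_q(s)$ be the class of functions

$$f(x)=\mathbf 1\big[T_1(x)+\dots+T_t(x)\not\equiv0 \pmod q\big],\qquad t\le s,$$

where the $T_i$ are terms, not necessarily distinct. Let $\mathrm{SUM}^+_q(s)$ be the subclass in which no literal is negated. Then $\mathrm{SUM}^+_2(s)$ is the class of $s$-sparse polynomials over $\mathbb F_2$, and $\mathrm{SUM}_{s+1}(s)$ is the class of $s$-term DNFs.

**Theorem 3 (Depth two).** *For $0<\epsilon\le1/2$ and every $q\ge2$, each of the classes $\mathrm{SUM}_q(s)$, $\mathrm{SUM}^+_q(s)$ and $s$-clause CNFs can be relative-error $\epsilon$-tested with $\mathrm{poly}(s,1/\epsilon)$ calls, independent of $n$ and $q$.*

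This answers the question about sparse polynomials. It also contains the main theorem of [CPPS26] as the case $q=s+1$.

| Class | Standard model | Relative error |
|---|---|---|
| Halfspaces | $O(1)$ | $\tilde\Omega(\log n)$ [CDH+26a] |
| $s$-juntas | $\tilde O(s)$ | $\tilde O(s)$ [CPPS25b] |
| $s$-term DNFs | $\mathrm{poly}(s)$ | $\mathrm{poly}(s)$ [CPPS26] |
| $s$-sparse polynomials | $\mathrm{poly}(s)$ | $\mathrm{poly}(s)$ **[this paper]** |
| Size-$s$ circuits, $s_0\le s\le C\log n$ | $\mathrm{poly}(s)$ | $2^{\Omega(s)}$ and $2^{O(s)}\log n$ **[this paper]** |
| Size-$s$ circuits, $C\log n\le s\le n$ | $\mathrm{poly}(s)$ | $\Omega(sn/\log n)$ and $O(sn)$ **[this paper]** |

*Table 1: Number of calls for constant $\epsilon$.*

### 1.3 Techniques

**The lower bound.** On inputs with exactly one $1$, a single OR gate computes an arbitrary function of the position of that $1$. Thus $\ell$ gates store a table of $N$ arbitrary $\ell$-bit words, and $O(\log N)$ further gates reject all other inputs. A standard tester can ignore such inputs. In the relative-error model we can make them the only ones that matter.

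Our hard circuits look up twelve words in random tables and accept if their sum over $\mathbb F_2$ is zero. Their satisfying assignments thus form the zero set of a simple tabulation hash function (see [Tho15]). Tabulation has many short linear dependencies, but the tester cannot reach them:

- The zero set is so sparse that queries do not find new elements of it.
- Fewer than about $N$ samples form an expanding hypergraph, so they satisfy no dependency.

The function therefore looks like a random sparse set, which is far from every small circuit.

Deriving independence from expansion is an idea of Siegel [Sie04], and comparing a pseudorandom family with a random function is a standard route to testing lower bounds [GGR98]. The new observation is that a circuit with logarithmically many gates can hold the tables and can confine its satisfying assignments to the inputs that address them.

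**The tester.** We follow the architecture of the DNF tester of [CPPS26]. That tester clusters nearby terms, sorts samples into pools, and treats each pool as a long conjunction times a junta. We also use implicit learning [DLM+07], the separation of unanimous coordinates [CPPS25a], and the decoding of hidden literals and choice of a smallest consistent hypothesis from [CPPS25b].

The DNF tester recognizes two samples from the same term by checking that the subcube they span lies in $f^{-1}(1)$. This fails when terms can cancel, since $f$ may then vanish on most of a term. We instead take a sample $a$ and free a very sparse random set $R$ of its variables. With high probability the resulting restriction of $f$ is *exactly* a conjunction, determined by the cluster of $a$. Cancellation does not affect this.

For soundness, a short argument using the Fourier formula for influence (as in [FKR+04]) shows that the unanimous coordinates of a pool behave like a conjunction.

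### 1.4 Future work: circuits of constant size

Our bounds leave open whether size-$s$ circuits have a tester whose cost, necessarily exponential in $s$, is independent of $n$. We have not tried to optimize the polynomial in Theorem 3, and we make no claims about running time.

### 1.5 Organization

Section 2 proves Theorem 1. Section 3 presents the tester of Theorem 3, which is analyzed in Appendix B. Appendix A collects definitions and standard facts, and Appendix C proves Theorem 2.

Throughout, we identify a Boolean function $f$ with the set $f^{-1}(1)$. Thus $|f|$ is its number of satisfying assignments, and $x\sim f$ is a uniformly random one.

## 2 A Lower Bound for Circuits: Proof of Theorem 1

### 2.1 The two distributions

Let $N$ be a large power of two, let $1\le P\le N$ be an integer, and let $n\ge13N$. In this section $o(1)$ refers to $N\to\infty$, uniformly in $P$ and $n$. Put

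$$\mathcal U=[P]\times[N]^{12},\qquad \ell=6\log N,\qquad \pi=2^{-\ell}=N^{-6},\qquad M=\pi|\mathcal U|=PN^6.$$

We call $\omega=(p,i_1,\dots,i_{12})\in\mathcal U$ a *key*, and $p$ its *page*.

Reserve a page block of $P$ variables and twelve index blocks of $N$ variables each. The *encoding* of $\omega$ has a $1$ in position $p$ of the page block and in position $i_j$ of the $j$th index block. All its other coordinates, including the unused variables, are $0$. For $S\subseteq\mathcal U$, let $f_S$ accept exactly the encodings of the keys in $S$.

- Under $\mathcal D_{\rm yes}$, choose independent uniform $\theta(p,j,i)\in\mathbb F_2^\ell$ for all $(p,j,i)\in[P]\times[12]\times[N]$. Let $S$ be the set of keys with $\sum_{j=1}^{12}\theta(p,j,i_j)=0$.
- Under $\mathcal D_{\rm no}$, put each key in $S$ independently with probability $\pi$.

**Lemma 2.1.** *For some absolute constant $C_0$, every $f_S$ arising from $\mathcal D_{\rm yes}$ has a depth-three circuit of size $C_0P\log N$.*

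*Proof.* For a set $Z$ of variables, write $O_Z$ for their OR. The circuit is the AND of the following conditions.

1. $\neg O_Z$, where $Z$ is the set of unused variables.
2. For each of the thirteen blocks $Z$, the condition $O_Z$. Also, for each bit of the binary representation of positions in $Z$, the condition $\neg O_{Z_0}\vee\neg O_{Z_1}$, where $Z_0,Z_1$ split $Z$ according to that bit. Together these say that the block contains exactly one $1$.
3. For each page $p$ and each $b\in[\ell]$, the condition "if the $p$th page variable is $1$, then $\bigoplus_{j}O_{Z(p,j,b)}=0$." Here $Z(p,j,b)$ consists of the positions $i$ of index block $j$ with $\theta(p,j,i)_b=1$.

On an encoding, $O_{Z(p,j,b)}$ equals $\theta(p,j,i_j)_b$, so the circuit computes $f_S$. Each condition in item 3 is a CNF with $2^{11}$ clauses over one variable and twelve OR gates. The circuit therefore has depth three and $O(P\log N)$ gates. ∎

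**Lemma 2.2.** *With probability $1-o(1)$ under $\mathcal D_{\rm no}$, the function $f_S$ has relative distance more than $1/2$ from every circuit of size $N^{5/2}$.*

*Proof.* With probability $1-o(1)$ we have $M/2\le|S|\le2M$. Suppose this holds and that a circuit $h$ is within relative distance $1/2$ of $f_S$. Let $H$ be the set of keys whose encodings $h$ accepts. Then $|S\triangle H|\le|S|/2$, so $|H|\le3M$ and $|S\cap H|\ge M/4$.

The set $H$ is determined by the circuit obtained from $h$ by setting the unused variables to $0$. That circuit has at most $13N$ variables, so there are only $2^{O(N^5)}$ possibilities for $H$. For a fixed $H$ with $|H|\le 3M$,

$$\Pr[|S\cap H|\ge M/4]\le2^{3M}\pi^{M/4}\le2^{-M}.$$

Since $M\ge N^6$, a union bound completes the proof. ∎

### 2.2 Random keys expand

For a key $\omega=(p,i_1,\dots,i_{12})$, let $\chi_\omega\in\mathbb F_2^{[P]\times[12]\times[N]}$ have its ones in the twelve positions $(p,j,i_j)$. Call $(\omega_1,\dots,\omega_m)$ *expanding* if $\sum_{t\in I}\chi_{\omega_t}$ has more than twelve ones for every $I\subseteq[m]$ with $|I|\ge2$.

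**Lemma 2.3.** *If $m\le2^{-15}PN$, then $m$ independent uniform keys are expanding with probability $1-o(1)$.*

*Proof.* Different pages use disjoint coordinates, so it suffices to consider sets $I$ whose keys share a page. Fix $I$ with $|I|=u\ge2$. Its keys share a page with probability $P^{1-u}$.

Reveal their $12u$ indices one at a time. Call an index a *repeat* if it equals an earlier index in the same block. Whatever was revealed before, this happens with probability at most $\min\{1,u/N\}$.

Suppose the sum over $I$ has at most twelve ones. Then at most twelve (block, index) pairs occur exactly once, so at most $6u+6$ distinct pairs occur. Hence there are at least $6u-6\ge3u$ repeats.

The probability that some set of size $u$ fails is therefore at most

$$\binom mu P^{1-u}\,2^{12u}\min\{1,u/N\}^{3u}\ \le\ P\,2^{-u}\Big(\frac Nu\min\{1,u/N\}^3\Big)^u,$$

where we used $\binom mu\le(em/u)^u$. The quantity in parentheses on the right is always at most $1$, and is at most $1/N$ when $u\le\sqrt N$. Summing over $u\ge2$ gives at most $P/N^2+2P\,2^{-\sqrt N}=o(1)$. ∎

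### 2.3 The distributions are indistinguishable

Consider a deterministic algorithm that first draws $m$ samples and then makes at most $m$ adaptive queries. In the *ideal experiment*, its samples are the encodings of independent uniform keys, and a query is answered $1$ exactly when it equals one of the samples.

**Lemma 2.4.** *Let $1\le m\le2^{-15}PN$. Under each of $\mathcal D_{\rm yes}$ and $\mathcal D_{\rm no}$, the set $S$ is nonempty with probability $1-o(1)$, and the algorithm's transcript is within total variation distance $o(1)$ of the ideal transcript.*

*Proof.* Fix an expanding tuple $\bar\omega=(\omega_1,\dots,\omega_m)$; its keys are distinct. Let $E_0$ be the event that they all lie in $S$. We claim that under both distributions,

$$\Pr[E_0]=\pi^m\qquad\text{and}\qquad\Pr[\omega\in S\mid E_0]=\pi\ \text{ for every other key }\omega.\tag{1}$$

This is immediate for $\mathcal D_{\rm no}$. For $\mathcal D_{\rm yes}$, expansion implies that the vectors $\chi_{\omega_t}$ are linearly independent, and that they are the only vectors with twelve ones in their span. So $\chi_{\omega_1},\dots,\chi_{\omega_m},\chi_\omega$ are linearly independent. The corresponding sums of table entries are then independent and uniform in $\mathbb F_2^\ell$, which proves (1).

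Let $Z$ be the set of keys outside $\bar\omega$ whose encodings are queried in the ideal run on $\bar\omega$. Let $E$ be the event that $E_0$ holds and $Z\cap S=\emptyset$. Since $|Z|\le m$, (1) gives

$$\Pr[E]\ge\pi^m(1-m\pi),\qquad \mathbb E\big[|S|\bigm|E\big]\le\frac{M+m}{1-m\pi}.$$

Queries that are not encodings are always answered $0$. Hence the probability that the real run draws $\bar\omega$ and then receives the ideal answers is $\mathbb E[\mathbf 1_E|S|^{-m}]$. By Jensen's inequality, this is at least

$$\Pr[E]\cdot\mathbb E\big[|S|\bigm|E\big]^{-m}\ \ge\ |\mathcal U|^{-m}(1-m\pi)^{m+1}(1+m/M)^{-m}\ =\ (1-o(1))\,|\mathcal U|^{-m}.$$

The last step uses $m\le N^2$, $\pi=N^{-6}$ and $M\ge N^6$.

The ideal probability of this transcript is $|\mathcal U|^{-m}$. Summing over expanding tuples and applying Lemma 2.3 proves both claims. ∎

### 2.4 Putting the pieces together

Any algorithm making at most $m$ calls may draw $m$ samples in advance, and Lemma 2.4 applies to each setting of its coins. So if $m\le2^{-15}PN$, its acceptance probabilities under the two distributions differ by $o(1)$. By Lemmas 2.1 and 2.2, it cannot distinguish depth-three circuits of size $C_0P\log N$ from functions that are $1/2$-far from size $N^{5/2}$.

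Given $s_0\le s\le n$, let $N$ be the largest power of two with $13N\le n$ and $C_0\log N\le s$. Let $P=\min\{N,\lfloor s/(C_0\log N)\rfloor\}$. By the maximality of $N$, one of the following holds:

- $N>n/26$. Then $PN=\Omega(sn/\log n)$.
- $N>2^{s/C_0-1}$. Then $PN=\Omega(2^{s/C_0})$.

In both cases, taking $s_0$ large makes the $o(1)$ terms small and ensures $N^{5/2}\ge s^2$. This proves Theorem 1. ∎

## 3 Testing Sums of Terms

### 3.1 Notation

Fix $q$, and fix whether terms are required to be monotone. A *$t$-sum* is a member of $\mathrm{SUM}_q(t)$, or of $\mathrm{SUM}^+_q(t)$ in the monotone case. CNFs are treated in Appendix B.4.

Let $K=\lceil C_1s/\epsilon\rceil$ for a sufficiently large absolute constant $C_1$. All implied constants are absolute and do not depend on $C_1$.

For a set $W$ of variables, $x\oplus W$ is $x$ with the variables in $W$ flipped, and $x^W$ is $x$ with them replaced by independent uniform bits.

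### 3.2 Overview of the main algorithm

Phase 1 splits most of $f$ into disjoint sets $A_j$. When $f$ is an $s$-sum, each $A_j$ is very close to a conjunction times a junta, and different sets use different terms of $f$. Phase 2 finds, for each $A_j$, a number of terms that suffices to approximate it. Each such number is verified before it is used, so soundness needs no assumption on the structure of the $A_j$.

> **Algorithm 1: Sum-Tester$(f,s,\epsilon)$**
>
> **Phase 1: Form pools**
>
> 1. Put each variable in $R$ independently with probability $K^{-4}$. Draw $K^{27}$ samples from $f$, called *anchors*. An anchor $a$ *accepts* a point $y$ if $f(a_{\overline R}\circ y_R)=1$.
> 2. Join two anchors if either accepts the other. The connected components $\mathcal P_1,\mathcal P_2,\dots$ are the *pools*. Reject if there are more than $s$.
> 3. Let $A_j$ be the set of $y\in f$ for which $j$ is the least index such that an anchor in $\mathcal P_j$ accepts $y$. Estimate each $|A_j|/|f|$ from $K^5$ fresh samples. *Keep* $A_j$ if its estimate is at least $2K^{-2}$. Reject if the kept estimates total less than $1-\epsilon/2$.
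>
> **Phase 2: Count terms**
>
> 4. Run Count-Terms$(A_j)$ on each kept set. Accept if and only if the returned values total at most $s$.

Membership in $A_j$ can be decided with $K^{27}+1$ queries. We sample from a kept $A_j$ by rejection sampling from $f$, and reject the input if $K^3$ consecutive attempts fail.

### 3.3 The Count-Terms subroutine

The subroutine separates the variables into an explicit set $X$ and its complement $Y$. It learns a junta on $X$. On $Y$ it verifies that $A$ looks like a conjunction, without learning that conjunction.

> **Algorithm 2: Count-Terms$(A)$**
>
> 1. Draw $K^{21}$ samples from $A$, and call the first one $a$. Let $X$ be the set of variables on which these samples are not unanimous. In the monotone case, add to $X$ every variable on which $a$ is $0$. Put $Y=[n]\setminus X$.
> 2. Assign each variable in $[n]$ independently to one of $K^{14}$ blocks. For a block $B$, call $W=B\cap X$ *active* if $f(x\oplus W)=0$ for some sample $x$ from Step 1. In that case fix such an $x$, and run the literal test of Fact A.4 on $z\mapsto f(x_{\overline W}\circ z)$. Return $\infty$ if a test fails or more than $K^6$ sets are active. Let $V$ consist of the variables of these literals, one from each active set.
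> 3. Repeat $K^2$ times: draw $x,y\sim A$, put $E(y)=\{v\in Y:y_v\ne a_v\}$, and return $\infty$ if $x^{E(y)}\notin A$.
> 4. Draw $K^{11}$ samples $x\sim A$ and compute their projections $x_V$. For each $t\in[s]$, let $g_t$ be a $t$-sum on $\{0,1\}^V$ that accepts all these projections and, subject to this, has the fewest satisfying assignments (if one exists).
> 5. For each $g_t$, perform both of the following checks $K^2$ times.
>    - (a) Draw $x\sim A$ and check that $g_t(x_V)=1$.
>    - (b) Draw $x\sim A$ and a uniform $z\in\{0,1\}^X$ subject to $g_t(z_V)=1$. Check that $x_Y\circ z\in A$.
>
>    Return the least $t$ for which all checks pass, or $\infty$ if there is none.

The algorithm knows the variables in $V$ only through their active sets, but Fact A.4 lets it read $x_V$ for any given $x$. To implement check (b), it draws $u\sim g_t$ and a uniform $z$. Then, for each $v\in V$ with $z_v\ne u_v$, it flips the active set containing $v$. The result is uniform subject to $z_V=u$.

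## A Background and Preliminaries

### A.1 Basic notation and the model

Logarithms are to base two. We write $x_S$ for the restriction of $x$ to $S$, and $\circ$ for combining assignments to disjoint sets of variables.

Terms are satisfiable, and the empty term is the constant $1$. The *width* $w(T)$ is the number of literals of $T$. The distance $d(T,T')$ is the number of literals that occur in exactly one of $T$ and $T'$.

The *depth* of a circuit is the largest number of AND and OR gates on a path. Specifying the type and inputs of each gate shows that there are $2^{O(s(n+s))}$ circuits of size $s$.

The input $f$ to a tester is not identically $0$. An $\epsilon$-tester for a class $\mathcal C$ must accept with probability at least $2/3$ if $f\in\mathcal C$. It must reject with probability at least $2/3$ if $f$ is *$\epsilon$-far* from $\mathcal C$, meaning that $|f\triangle h|\ge\epsilon|f|$ for all $h\in\mathcal C$.

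### A.2 Standard facts

**Fact A.1.** *If $A,B$ are nonempty and $|A\triangle B|\le\eta|A|$, then the uniform distributions on $A$ and $B$ are within total variation distance $\eta$.*

Indeed, the distance equals $1-|A\cap B|/\max\{|A|,|B|\}$.

**Fact A.2.** *Let $\mathcal H$ be a finite class, and draw at least $(\ln|\mathcal H|+\ln(1/\beta))/\delta$ samples from $f$. With probability at least $1-\beta$, every $h\in\mathcal H$ containing all the samples satisfies $|f\setminus h|\le\delta|f|$. If such an $h$ also has $|h|\le|f|$, then $|h\setminus f|\le\delta|f|$.*

The first claim is a union bound. The second follows from $|h\setminus f|-|f\setminus h|=|h|-|f|$.

**Fact A.3.** *For nonempty $A\subseteq\{0,1\}^n$, define $\iota_A(S)=\Pr_{x\sim A}[x^S\notin A]$. In terms of the Fourier coefficients of the indicator of $A$,*

$$\iota_A(S)=\sum_{U:\,U\cap S\ne\emptyset}\widehat A(U)^2\Big/\sum_U\widehat A(U)^2.$$

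*In particular, $\iota_A$ is monotone and subadditive.*

This holds because, for uniform $x\in\{0,1\}^n$, we have $\Pr[x\in A,\ x^S\in A]=\sum_{U\cap S=\emptyset}\widehat A(U)^2$ and $\Pr[x\in A]=\sum_U\widehat A(U)^2$.

**Fact A.4.** *There is an $O(K)$-query test that always accepts a literal, and rejects with probability at least $1-e^{-K}$ any function $\psi$ that is $1/30$-far from all literals under the uniform distribution. If $\psi$ is $1/30$-close to a literal on the variable $v$, then for any given $z$, the bit $z_v$ can be computed with $O(K)$ queries and error probability at most $e^{-K}$.*

The test consists of $K$ repetitions of the one in Phase 2 of [CPPS25b], which is based on the junta tester of [Bla09]. To decode, take the majority of $O(K)$ values $\psi(y)\oplus\psi(y\oplus z)$ with $y$ uniform. Each equals $z_v$ with probability at least $14/15$.

## B Completeness and Soundness of the Tester: Proof of Theorem 3

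Each of the following failures has probability $e^{-\Omega(K)}$, and there are $\mathrm{poly}(K)$ opportunities for them:

- an estimate in Phase 1 is off by more than $K^{-2}$;
- rejection sampling fails on a set of size at least $K^{-2}|f|$;
- the literal test accepts a function that is $1/30$-far from all literals;
- a bit is decoded incorrectly.

At a total cost of $O(1/K)$ in probability, we assume that none of them occurs. In particular, every kept set has $|A_j|\ge K^{-2}|f|$.

### B.1 The analysis when $f$ is an $s$-sum

Fix a representation of $f$ with as few terms as possible, and let $w$ be the smallest width of a term in it.

#### B.1.1 Clustering the terms

We first limit the amount of cancellation.

**Lemma B.1.** $|f|\ge2^{n-w-K^2}$.

*Proof.* Order the terms so that their widths are $w=w_1\le w_2\le\cdots$, and put $\lambda=\lceil\log(2s)\rceil$. Let $i$ be the first index with $w_{i+1}\ge w_i+\lambda$, or the last index if there is none. Then $w_i\le w+(s-1)\lambda$.

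By minimality, $T_1+\dots+T_i$ is not identically $0$ modulo $q$. It is a multilinear polynomial over $\mathbb Z_q$ of degree at most $w_i$. Take a monomial of largest degree with a nonzero coefficient. That coefficient survives every assignment to the other variables, so the polynomial is nonzero on at least $2^{n-w_i}$ points.

The remaining terms are satisfied by at most $s2^{n-w_i-\lambda}\le2^{n-w_i-1}$ points. Hence $|f|\ge2^{n-w_i-1}\ge2^{n-w-s\lambda}$, and $s\lambda\le K^2$. ∎

Join two terms if their distance is at most $48K^2$, and call the connected components *groups*. Call $x\in f$ *typical* if

- it satisfies a term $T_x$ of width at most $w+2K^2$, and
- it falsifies at least $d(T_x,T')/12$ literals of every term $T'$ outside the group of $T_x$.

Fix such a $T_x$ for each typical $x$, and call its group $G(x)$ the *home* of $x$. A typical point falsifies at least $4K^2$ literals of every term outside its home.

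**Lemma B.2.** *All but a $2s^22^{-K^2}$ fraction of the points of $f$ are typical.*

*Proof.* Every point of $f$ satisfies some term. By Lemma B.1, the terms wider than $w+2K^2$ cover at most $s2^{-K^2}|f|$ points.

Now let $w(T)\le w+2K^2$, let $T'$ lie in another group, and put $d=d(T,T')>48K^2$. The number of literals of $T'$ that do not occur in $T$ is

$$\frac{d+w(T')-w(T)}2\ge\frac d3.$$

At a uniform point of $T$, these literals are independently false, each with probability at least $1/2$. By Hoeffding's inequality, fewer than a quarter of them are false with probability at most $e^{-d/24}\le e^{-2K^2}$.

The term $T$ has at most $2^{n-w}\le2^{K^2}|f|$ satisfying assignments. So the pair $(T,T')$ accounts for at most $2^{-K^2}|f|$ atypical points. Summing over pairs proves the lemma. ∎

#### B.1.2 Phase 1

Call $A\subseteq f$ *$t$-structured* if there is a function $F=C\wedge\gamma(x_J)$ with the following properties. Here $|J|\le K^6$, $\gamma$ is a $t$-sum, and $C$ is a term on variables outside $J$, monotone in the monotone case.

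1. $|A\triangle F|\le3K^{-23}|A|$.
2. With probability at least $1-3K^{-23}$ over $x\sim A$ and a random partition into $K^{14}$ blocks, $f$ and $F$ agree at every point that differs from $x$ within at most one block.

**Lemma B.3.** *With probability $1-O(1/K)$, Phase 1 does not reject, and each kept $A_j$ is $t_j$-structured for some integers $t_j$ with $\sum_jt_j\le s$.*

*Proof.* The following events all hold with probability $1-O(1/K)$.

- **(a)** Every anchor is typical. This follows from Lemma B.2.
- **(b)** All terms in a group have the same literals on $R$. Take a spanning tree of each group. At most $48sK^2\le K^3$ variables occur in the differences along the tree edges, and $R$ avoids them with probability at least $1-1/K$.
- **(c)** For every anchor $a$ and every term $T'\notin G(a)$, the point $a$ falsifies a literal of $T'$ outside $R$. For a given pair with $a$ typical, this fails with probability at most $(K^{-4})^{4K^2}$.
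- **(d)** For every anchor $a$ and every term $T'\notin G(a)$ with $d(T_a,T')>12K^5$, the point $a$ falsifies a literal of $T'$ inside $R$. For a given pair with $a$ typical, this fails with probability at most $(1-K^{-4})^{K^5}\le e^{-K}$.

Using (b), let $\kappa_G$ be the conjunction of the common literals on $R$ of the terms in the group $G$.

*Anchors define conjunctions.* Let $a$ be an anchor and $y$ any point. By (c), all terms outside $G(a)$ vanish at $a_{\overline R}\circ y_R$. Since $\kappa_{G(a)}(a)=1$, each $T\in G(a)$ takes the value $T(a)\kappa_{G(a)}(y)$ there. As $f(a)=1$, we obtain

$$f(a_{\overline R}\circ y_R)=\kappa_{G(a)}(y)\qquad\text{for all }y.\tag{2}$$

In particular, anchors with the same home accept each other, so there are at most $s$ pools.

Let $\mathcal T_j$ be the union of the homes of the anchors in $\mathcal P_j$, and put $t_j=|\mathcal T_j|$. These sets are disjoint, so $\sum_j t_j\le s$. Let $F_j$ be the $t_j$-sum defined by $\mathcal T_j$.

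*Each $F_j$ has the required form.* If an anchor $a$ accepts an anchor $b$ with a different home, then (2) and (d) give $d(T_a,T_b)\le12K^5$. So $\mathcal T_j$ has a spanning tree whose edges have length at most $12K^5$.

Let $C$ be the conjunction of the literals common to all terms of $\mathcal T_j$, and let $J$ be the set of the other variables in these terms. Each variable of $J$ occurs in the difference along some tree edge, so $|J|\le12sK^5\le K^6$. Factoring out $C$ gives $F_j=C\wedge\gamma(x_J)$, where $\gamma$ is a $t_j$-sum.

*Fresh samples rarely change the pools.* Fix any $R$ satisfying (b). Given a list of points of $f$, form a graph whose vertices are the homes of its typical points. Join $G(y)$ to a vertex $G$ whenever $y$ is a typical point of the list with $\kappa_G(y)=1$. For the list of anchors, (a) and (2) show that the components of this graph correspond to the pools.

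Call a typical point $y$ *new* for a list if $G(y)$ is not a vertex, or if $\kappa_G(y)=1$ for some vertex $G$ outside the component of $G(y)$.

In any list, mark one point for each vertex and one point for each edge of a spanning forest. At most $2s$ points are marked. Deleting an unmarked point changes neither the vertices nor the components, so an unmarked point is not new for the rest of the list.

By symmetry among $K^{27}+1$ independent samples, a fresh sample is new for the anchors with probability at most $2s/K^{27}\le K^{-26}$. By Markov's inequality, with probability at least $1-1/K$ over the anchors, at most a $K^{-25}$ fraction of $f$ is new. Assume this as well.

*Conclusion.* Call a point of $f$ *good* if it is typical and not new. All but a $2K^{-25}$ fraction of $f$ is good. The home of a good point lies in some $\mathcal T_j$. By (2), that point belongs to $A_j$ and $F_j$, and to no $A_{j'}$ or $F_{j'}$ with $j'\ne j$. It follows that the kept estimates total at least $1-2K^{-25}-4sK^{-2}\ge1-\epsilon/2$, so Phase 1 does not reject.

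A point of $F_j\setminus f$ must satisfy two terms from different groups. Two such terms together contain at least $w+24K^2$ literals. By Lemma B.1 there are at most $s^22^{-23K^2}|f|$ such points. Hence $|A_j\triangle F_j|\le3K^{-25}|f|$, which gives property 1 for every kept set.

Finally, if $A_j$ is kept, then $x\sim A_j$ is good with probability at least $1-2K^{-23}$. A good $x\in A_j$ falsifies at least four literals of each term outside $\mathcal T_j$. Four given variables fall in a single block with probability $K^{-42}$. If this happens for none of these terms, then they all stay false when one block of $x$ is changed, so $f=F_j$ at every such point. This gives property 2. ∎

#### B.1.3 Phase 2

**Lemma B.4.** *If $A$ is $t$-structured with $t\in[s]$, then Count-Terms$(A)$ returns a value at most $t$ with probability $1-O(K^{-2})$.*

*Proof.* Let $F=C\wedge\gamma(x_J)$ be as in the definition.

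*Steps 1 and 2.* By Fact A.1, we may couple the samples of Step 1 with independent samples from $F$. With probability $1-O(K^{-2})$, the coupling succeeds, the event in property 2 holds for every sample, and no block contains two variables of $J$.

Then $a$ satisfies $C$, and no variable of $C$ lies in $X$. So each restriction considered in Step 2 agrees with a restriction of $F$ and depends on at most one variable. Every active set therefore yields a literal, and Step 2 passes. Moreover, $V$ consists exactly of those $v\in J\cap X$ such that $F(x\oplus\{v\})=0$ for some sample $x$.

*The remaining variables of $J$ hardly matter.* For each $v\in J$, consider the three events $x_v=0$, $x_v=1$ and $F(x\oplus\{v\})=0$ under $x\sim F$. An event of probability $p$ is missed by all the samples with probability $(1-p)^{K^{21}}$, and $p(1-p)^{K^{21}}\le K^{-21}$. So the sum of the probabilities of the missed events has expectation at most $3K^{-15}$. By Markov's inequality, it is at most $K^{-13}$ except with probability $3K^{-2}$.

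Put $J_1=J\cap Y$ and $J_2=(J\cap X)\setminus V$. For $v\in J_1$ the event $x_v\ne a_v$ was missed, and for $v\in J_2$ the third event was missed. By a union bound and the subadditivity of $\iota_F$,

$$\Pr_{x\sim F}[x_{J_1}\ne a_{J_1}]\le K^{-13},\qquad\iota_F(J_2)\le K^{-13}.$$

Let $F'=F\wedge\mathbf 1[x_{J_1}=a_{J_1}]$. Let $F'_\beta$ be obtained from $F'$ by substituting the constants $\beta$ for the variables of $J_2$. For uniform $\beta$,

$$\mathbb E_\beta|F'\triangle F'_\beta|=2|F'|\,\iota_{F'}(J_2)\le2|F|\,\iota_F(J_2).$$

Choosing the best $\beta$, we get a function

$$H^*=C'\wedge g^*(x_V)\qquad\text{with}\qquad|A\triangle H^*|=O(K^{-13})|A|.$$

Here $C'=C\wedge\mathbf 1[x_{J_1}=a_{J_1}]$ is a term on $Y$ that $a$ satisfies. The function $g^*$ is a restriction of $\gamma$, and so is a $t$-sum.

*Steps 3 to 5.* These steps draw $O(K^{11})$ samples. We couple them with samples from $H^*$, at a cost of $O(K^{-2})$.

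In Step 3, both $a$ and $y$ satisfy $C'$, so $H^*$ depends on no variable of $E(y)$. Hence $x^{E(y)}$ is uniform on $H^*$, and lies in $A$ with probability $1-O(K^{-13})$.

In Step 4, the projections are uniform samples from $g^*$. There are at most $(3^{K^6}+1)^s\le e^{K^7/2}$ candidates for $g_t$. By Fact A.2, $|g_t\triangle g^*|\le2K^{-4}|g^*|$ except with probability $e^{-K}$. Then $H=C'\wedge g_t(x_V)$ satisfies $|A\triangle H|=O(K^{-4})|A|$.

In Step 5, the point formed in check (b) is uniform on $H$. So each of the $2K^2$ checks for $g_t$ fails with probability $O(K^{-4})$. A union bound completes the proof. ∎

Lemmas B.3 and B.4, with a union bound over the at most $s$ pools, show that Algorithm 1 accepts every $s$-sum with probability $1-O(1/K)\ge2/3$.

### B.2 The analysis when $f$ is far from every $s$-sum

The next lemma makes no assumption about $f$ or $A$.

**Lemma B.5.** *Except with probability $O(se^{-K})$, if Count-Terms$(A)$ returns $t<\infty$, then some $t$-sum $H$ satisfies $|A\triangle H|=O(1/K)\,|A|$.*

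*Proof.* Put $\delta=1/K$ and write $\iota=\iota_A$. A check that fails with probability more than $\delta$ passes $K^2$ trials with probability at most $e^{-K}$. We may therefore assume that the check of Step 3, and checks (a) and (b) for $g_t$, each fail with probability at most $\delta$. For Step 3 this says

$$\mathbb E_{y\sim A}\,\iota(E(y))\le\delta.\tag{3}$$

Let $I=\{v\in Y:\iota(\{v\})\le1/8\}$. Let $C$ be the term that fixes the variables in $Y\setminus I$ to their values in $a$.

*Most of $A$ satisfies $C$.* If $y$ falsifies $C$, then $E(y)$ contains a variable outside $I$, and so $\iota(E(y))>1/8$ by monotonicity. By (3),

$$|A\setminus C|\le8\delta|A|.\tag{4}$$

*The set $I$ has small influence.* Let $v\in I$. At least three quarters of the points of $A$ remain in $A$ when $v$ is flipped. These points come in pairs that differ at $v$, so $\Pr_{y\sim A}[v\in E(y)]\ge3/8$.

Thus every set $U$ that meets $I$ also meets $E(y)$ with probability at least $3/8$. Applying this to each summand in Fact A.3 and using (3) gives

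$$\iota(I)\le8\delta/3.\tag{5}$$

*The distribution on $Y$ is nearly uniform on $C$.* Let $x\sim A$. The point $x^I$ takes no value with probability more than $1/|A|$. Its total variation distance from $x$ is therefore $\Pr[x^I\notin A]=\iota(I)$.

Conditioned on $C(x)=1$, the string $(x^I)_Y$ is uniform among the assignments to $Y$ that satisfy $C$. By (4) and (5), the distribution of $x_Y$ is within distance $11\delta$ of that uniform distribution.

*Conclusion.* Put $H=C\wedge g_t(x_V)$. Check (a) and (4) give $|A\setminus H|\le9\delta|A|$.

The point formed in check (b) is within distance $11\delta$ of a uniform point of $H$, so $|H\setminus A|\le12\delta|H|$. This implies $|H|\le|A|/(1-12\delta)$, and hence $|A\triangle H|=O(\delta)|A|$.

Multiplying each term of $g_t$ by $C$ shows that $H$ is a $t$-sum. In the monotone case, $a$ equals $1$ on all of $Y$, so $C$ is monotone as required. ∎

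Now suppose that Algorithm 1 accepts, and that the conclusion of Lemma B.5 holds for every kept $A_j$, with approximator $H_j$. The kept sets are disjoint subsets of $f$, and they cover at least a $1-\epsilon/2-sK^{-2}$ fraction of it.

Let $h$ be defined by adding up the terms of all the $H_j$. This is an $s$-sum. Consider a point outside $\bigcup_j(A_j\triangle H_j)$. At most one of the sums defining the $H_j$ is nonzero there, and one is nonzero exactly when the point lies in a kept set. Therefore

$$|f\triangle h|\le\big(\epsilon/2+sK^{-2}\big)|f|+\sum_j|A_j\triangle H_j|\le\big(\epsilon/2+O(1/K)\big)|f|<\epsilon|f|.$$

So a function that is $\epsilon$-far from all $s$-sums is accepted with probability $O(1/K)\le1/3$.

### B.3 Query complexity

Building the graph on the anchors takes $K^{54}$ queries, and this dominates Phase 1. Each run of Count-Terms draws $O(K^{21})$ samples from $A$, at $O(K^{30})$ calls each, and makes $O(K^{35})$ other queries. There are at most $s\le K$ runs. The total is $O(K^{54})=O((s/\epsilon)^{54})$ calls.

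### B.4 CNFs

To test $s$-clause CNFs, skip Phase 1 and run Count-Terms on $A=f$, accepting if it returns a finite value. In the subroutine, take $X=[n]$, and read "$t$-sum" as "CNF with at most $t$ clauses."

This class is closed under restrictions and obeys the counting bound used in Lemma B.4. Since $Y=\emptyset$, the term $C$ in Lemma B.5 is empty. Hence Lemma B.5, and Lemma B.4 with $C=1$, hold with the same proofs. It remains to show that a satisfiable $s$-clause CNF $f$ is $s$-structured with $C=1$.

Discard tautological clauses. Fixing one true literal per clause in a satisfying assignment shows that $|f|\ge2^{n-s}$. Let $F$ be the conjunction of the clauses with at most $48K^2$ literals. It depends on at most $K^3$ variables.

By Hoeffding's inequality, all but $se^{-6K^2}2^n\le K^{-25}|f|$ points of the cube satisfy at least four literals of every longer clause. This gives property 1. It also gives property 2, by the argument at the end of the proof of Lemma B.3. This completes the proof of Theorem 3. ∎

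## C Testing Circuits by Learning: Proof of Theorem 2

Put $\delta=\epsilon/1000$. The tester draws $m$ samples, and rejects if no size-$s$ circuit accepts them all. Otherwise it picks such a circuit $h$ with $|h|$ as small as possible. It then checks that $h$ accepts $\lceil20/\epsilon\rceil$ fresh samples from $f$, and that $f$ accepts $\lceil20/\epsilon\rceil$ uniform points of $h$.

**Soundness.** If $|f\setminus h|\le\epsilon|f|/4$ and $|h\setminus f|\le\epsilon|h|/4$, then $|f\triangle h|<\epsilon|f|$. So when $f$ is $\epsilon$-far, one of these two inequalities fails, and the tester accepts with probability at most $e^{-5}$.

**Completeness.** Let $f$ have a size-$s$ circuit. It suffices to choose $m$ so that, with probability at least $0.9$,

$$\text{every size-}s\text{ circuit }h\text{ accepting all the samples has }|f\setminus h|\le\delta|f|.\tag{6}$$

Indeed, the chosen $h$ has $|h|\le|f|$, so (6) gives $|h\setminus f|\le\delta|f|\le2\delta|h|$. All checks then pass with probability at least $0.9$.

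By Fact A.2, $m=O(s(n+s)/\epsilon)$ achieves (6). This is the first bound. For the second, we replace the class of circuits by a smaller family of upper approximations.

The variables wired directly into a gate affect it only through their AND or their OR. So every size-$s$ circuit has the form $g(T_1,\dots,T_s)$, where the $T_i$ are terms and $g:\{0,1\}^s\to\{0,1\}$.

Write $f$ in this form. For $x\in f$, let $Q_x$ be the subcube defined by the terms that $x$ satisfies. Fixing, for each other term, one literal that $x$ falsifies gives a subcube of $Q_x$ that lies inside $f$. Hence $|Q_x|\le2^s|f|$. Thus $f$ is covered by a list of at most $2^s$ subcubes, each of size at most $2^s|f|$.

Put $L=\lceil3s+\log(2/\delta)\rceil$, and let $h=g'(T'_1,\dots,T'_s)$ be any size-$s$ circuit. On a subcube $Q$ of the list, each $T'_i$ restricts to $0$ or to a term. Truncate every restricted term with more than $L$ literals to $L$ of them.

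Define $h_Q$ on $Q$ to be $1$ where some truncated term is true, and to equal $h$ elsewhere. Then $h_Q\ge h$ on $Q$, and the two differ on at most $s2^{-L}|Q|$ points. Where no truncated term is true, the terms they came from are all false. So $h_Q$ is determined by $g'$, by at most $s$ terms of width at most $L$, and by the record of which terms were truncated or vanished.

For $x\in f$, let $h^+(x)=h_Q(x)$, where $Q$ is the first subcube in the list that contains $x$. On $f$ we have $h^+\ge h$, and the two differ on at most $4^ss2^{-L}|f|\le\delta|f|/2$ points. As $h$ varies, the logarithm of the number of possible functions $h^+$ is

$$O(2^s sL\log n)=2^{O(s)}\log(1/\epsilon)\log n.$$

If $h$ accepts all the samples, then so does $h^+$. Applying Fact A.2 to the functions $h^+$ with accuracy $\delta/2$ therefore gives (6) for $m=2^{O(s)}\log(1/\epsilon)\log n/\epsilon$. ∎
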